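\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=22cm,width=16cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{hypp}[thm]{Hypotheses}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short construction of mass-conserving solutions to the Smoluchowski
coagulation equation with singular kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract.} Barik, Giri and Lauren\c{c}ot proved that the continuous
Smoluchowski coagulation equation has a global mass-conserving weak solution when
the kernel is measurable, has an algebraic singularity at small volumes and grows
at most linearly at large volumes. We give a short proof of this theorem under the
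same hypotheses. The approximations are explicit Euler iterates. Their failure to
be weakly compact is measured by one function of time, which satisfies a linear
Gronwall inequality and vanishes initially, hence always. Mass conservation then
passes directly to the limit. The proof needs no de la Vall\'ee-Poussin function,
no superlinear moment and no existence theory for a truncated equation.}
\end{quote}

\section{Introduction}

Coagulation is the growth of particles by successive mergers of pairs. When a
particle is described by its volume $\zeta>0$ alone, the concentration
$g(\zeta,t)$ at time $t\ge0$ is modelled by the Smoluchowski coagulation equation
(SCE) \cite{Smol}
\begin{equation}\label{sce}
\partial_t g=\mathcal{Q}_\Psi(g)\quad\text{in }(0,\infty)^2,
\qquad g(\cdot,0)=g^{in}\ge0,
\end{equation}
where
\begin{equation}\label{Q}
\mathcal{Q}_\Psi(h)(\zeta):=\frac12\int_0^\zeta\Psi(\zeta-\eta,\eta)h(\zeta-\eta)h(\eta)\,d\eta
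-h(\zeta)\int_0^\infty\Psi(\zeta,\eta)h(\eta)\,d\eta .
\end{equation}
The kernel $\Psi(\zeta,\eta)$ is the rate at which volumes $\zeta$ and $\eta$
merge. The two terms in \eqref{Q} count the mergers which create and those which
remove a particle of volume $\zeta$.

A merger preserves volume, so one expects the total mass
\[
\mathcal{M}_1(g)(t):=\int_0^\infty\zeta g(\zeta,t)\,d\zeta
\]
to be constant. For rapidly growing kernels such as $\zeta\eta$ this is false:
mass escapes to infinite volume in finite time, which is known as
\emph{gelation} \cite{LT}. A construction of mass-conserving solutions in $L^1$
must exclude this escape, and also concentration on sets of small measure.

For kernels which are bounded at small volumes, the existence theory goes back to
Ball \& Carr \cite{BC} in the discrete case and to Stewart \cite{St}, who
introduced the weak $L^1$ compactness method in the continuous case; see the
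survey \cite{La}. Singular kernels are treated by Norris \cite{No}, whose result
requires a finite second moment when the growth is linear, and by Cueto Camejo \&
Warnecke \cite{CW}, for sublinear growth. Barik, Giri \& Lauren\c{c}ot \cite{BGL}
removed both restrictions and obtained Theorem~\ref{main} below. They solve a
truncated equation and propagate two convex functionals supplied by a refined de
la Vall\'ee-Poussin theorem. They then extract a limit on bounded volume intervals,
extend the convergence to $(0,\infty)$, and prove mass conservation by a separate
argument. Giri, Lauren\c{c}ot \& Si \cite{GLS} later added a growth term under the
same hypotheses. They solve the truncated equation by a fixed point argument,
control the tails by a de la Vall\'ee-Poussin weight, and estimate integrals over
small sets in a further step. Ferreira \& Pirnes \cite{FP} construct
measure-valued solutions for a wide class of continuous kernels, but their
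existence theorem does not reach linear growth.

The aim of this note is a simpler proof of Theorem~\ref{main}. We test the
equation with the sum of $(\zeta-R)_+$ and a weighted indicator of a set of
measure at most $1/R$. The largest value $E_R(t)$ of such a test, over all the
sets and all the approximations, satisfies
\[
E_R(t)\le E_R(0)+C\int_0^tE_{R/4}(s)\,ds
\]
with $C$ independent of $R$. This inequality does not close for fixed $R$, but it
does close after letting $R\to\infty$, and the limit is then zero. This one
estimate replaces both convex functionals and the inequalities attached to them.
It holds on all of $(0,\infty)$ and gives compactness in the weighted space of the
initial condition, so neither localization nor a separate proof of mass
conservation is needed. It also applies directly to Euler iterates, so no
approximate equation has to be solved. Apart from basic integration theory and
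Gronwall's lemma, only the Dunford--Pettis theorem is quoted.

Several ingredients are borrowed. The weak compactness framework, the use of
translation invariance for small sets, and the passage to the limit in the
quadratic term come from \cite{St} and its successors \cite{La,GLS}. Direct tail
estimates for linearly growing kernels appear, for the discrete equation, in
\cite{BC}. The functions $(\zeta-R)_+$ are used in \cite{LL}, for another kinetic
model, as building blocks of a superlinear weight. Explicit time discretizations
of the SCE are studied in \cite{LM,BF}. Applying Gronwall's lemma to a measure of
noncompactness is a classical device for differential equations in Banach spaces
\cite{Am,CLM}. What is proposed here is the joint estimate of Lemma~\ref{key} and
the short proof built on it.

Section~2 contains the hypotheses, the theorem and the one bound on the kernel
that we use. Section~3 gives a brief proof of the companion result of \cite{BGL}
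that every weak solution conserves mass. Section~4, which does not depend on
Section~3, proves Theorem~\ref{main}.

\section{Main result}

The hypotheses and the notion of solution are those of \cite{BGL}.

\begin{hypp}
(H1) The kernel $\Psi:(0,\infty)^2\to[0,\infty)$ is measurable and symmetric.

\noindent(H2) For some constants $\beta>0$ and $k>0$,
\[
\Psi(\zeta,\eta)\le
\begin{cases}
k(\zeta\eta)^{-\beta}, & (\zeta,\eta)\in(0,1)^2,\\
k\eta\zeta^{-\beta}, & (\zeta,\eta)\in(0,1)\times(1,\infty),\\
k(\zeta+\eta), & (\zeta,\eta)\in(1,\infty)^2.
\end{cases}
\]
\end{hypp}

Examples are $\zeta+\eta$, $(\zeta\eta)^{-\beta}$ and, with $\beta=1/3$,
Smoluchowski's kernel $(\zeta^{1/3}+\eta^{1/3})(\zeta^{-1/3}+\eta^{-1/3})$. We
write $L^1_{-2\beta,1}:=L^1((0,\infty);(\zeta^{-2\beta}+\zeta)d\zeta)$ and
\[
\tilde\omega(\zeta,\eta):=\omega(\zeta+\eta)-\omega(\zeta)-\omega(\eta).
\]

\begin{definition}\label{def}
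Let $T\in(0,\infty]$ and $0\le g^{in}\in L^1_{-2\beta,1}$. We call a non-negative
function $g\in\mathcal{C}([0,T);L^1(0,\infty))\cap L^\infty(0,T;L^1_{-2\beta,1})$
a weak solution to \eqref{sce} on $[0,T)$ if, for all $t\in(0,T)$ and
$\omega\in L^\infty(0,\infty)$,
\begin{equation}\label{weak}
\int_0^\infty\omega(\zeta)[g(\zeta,t)-g^{in}(\zeta)]\,d\zeta
=\frac12\int_0^t\int_0^\infty\!\!\int_0^\infty(\tilde\omega\Psi)(\zeta,\eta)\,
g(\zeta,s)g(\eta,s)\,d\eta\,d\zeta\,ds.
\end{equation}
\end{definition}

\begin{thm}[{\cite[Theorem~2.3]{BGL}}]\label{main}
Under (H1)--(H2), for every non-negative $g^{in}\in L^1_{-2\beta,1}$ the SCE
\eqref{sce} has a weak solution $g$ on $[0,\infty)$ such that
$\mathcal{M}_1(g)(t)=\mathcal{M}_1(g^{in})$ for all $t\ge0$.
\end{thm}

We shall use the weights
\[
q(\zeta):=\max\{1,\zeta^{-2\beta}\},\qquad \ell(\zeta):=\max\{1,\zeta\},\qquad
p(\zeta):=q(\zeta)\ell(\zeta)=\max\{\zeta^{-2\beta},\zeta\}.
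\]
Note that $q$ is non-increasing, that $1$, $\zeta$, $q$ and $\ell$ are all at most
$p$, and that $p(\zeta+\eta)\le p(\zeta)+p(\eta)$. The space $L^1_{-2\beta,1}$ is
denoted by $X$ from now on, and carries the equivalent norm
$\|h\|_X:=\int_0^\infty p|h|\,d\zeta$.

By symmetry, half the integral over $(0,\infty)^2$ in \eqref{weak} equals the
integral over
\[
\Delta:=\{(\zeta,\eta):0<\zeta<\eta\}.
\]
We set $\Psi=0$ on the null set $\{\zeta=1\}\cup\{\eta=1\}$, which does not affect
\eqref{weak}. On $\Delta$, the three bounds in (H2) are at most
$k\zeta^{-2\beta}$, $k\zeta^{-2\beta}\eta$ and $2k\eta$, respectively. Hence
\begin{equation}\label{K}
\Psi(\zeta,\eta)\le2k\,q(\zeta)\ell(\eta),\qquad(\zeta,\eta)\in\Delta.
\end{equation}
In particular, both $\Psi$ and $\zeta\Psi$ are at most $2k\,p(\zeta)p(\eta)$ on
$\Delta$.

\begin{rem}
From here on (H2) enters only through \eqref{K}, so the theorem holds under this
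weaker assumption. For instance, Smoluchowski's kernel satisfies \eqref{K} with
$2\beta=1/3$. For that kernel, finite moments of orders $-1/3$ and $1$ are
therefore enough, whereas (H2) leads to the orders $-2/3$ and $1$.
\end{rem}

\section{Every weak solution conserves mass}

The next statement is \cite[Theorem~3.1]{BGL}. We prove it by dominated
convergence along Lipschitz test functions, as is done for continuous kernels in
\cite{FP}.

\begin{thm}
Under (H1)--(H2), every weak solution $g$ to \eqref{sce} on $[0,T)$ satisfies
$\mathcal{M}_1(g)(t)=\mathcal{M}_1(g^{in})$ for all $t\in(0,T)$.
\end{thm}

\begin{proof}
Take $\omega(\zeta)=\min\{\zeta,R\}$ in \eqref{weak}. Both
$\omega(\zeta+\eta)-\omega(\eta)$ and $\omega(\zeta)$ lie in $[0,\zeta]$, so
$|\tilde\omega|\Psi\le\zeta\Psi\le2k\,p(\zeta)p(\eta)$ on $\Delta$. Moreover
$\tilde\omega(\zeta,\eta)=0$ once $R\ge\zeta+\eta$. Since $g\in L^\infty(0,T;X)$,
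the right-hand side of \eqref{weak} tends to zero as $R\to\infty$ by dominated
convergence. The left-hand side tends to
$\mathcal{M}_1(g)(t)-\mathcal{M}_1(g^{in})$ by monotone convergence.
\end{proof}

\section{Existence of weak solutions}

Let $0\le g^{in}\in X$ and $B:=\|g^{in}\|_X$. We may assume $B>0$. For $n\ge1$,
put
\[
\Psi_n:=\min\{\Psi,n\},\qquad\tau_n:=\frac1{nB}.
\]
Since $\Psi_n$ is bounded and $p\ge1$ is subadditive, Fubini's theorem shows that
$\mathcal{Q}_{\Psi_n}$ maps $X$ into $X$ and that
\begin{equation}\label{fub}
\int_0^\infty\omega\,\mathcal{Q}_{\Psi_n}(h)\,d\zeta
=\iint_\Delta\tilde\omega\Psi_n\,h(\zeta)h(\eta)\,d\eta\,d\zeta
\qquad\text{for }h\in X,\ \ \omega/p\in L^\infty(0,\infty).
\end{equation}
We define $g_n:[0,\infty)\to X$ by the explicit Euler scheme
\[
h_n^0:=g^{in},\qquad h_n^{j+1}:=h_n^j+\tau_n\mathcal{Q}_{\Psi_n}(h_n^j),\qquad
g_n(t):=h_n^j\quad\text{for }j\tau_n\le t<(j+1)\tau_n.
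\]
Set $[t]_n:=\tau_n\lfloor t/\tau_n\rfloor\in(t-\tau_n,t]$. Summing \eqref{fub}
over the steps gives, for $t\ge0$ and $\omega/p\in L^\infty(0,\infty)$,
\begin{equation}\label{weakn}
\int_0^\infty\omega(\zeta)[g_n(\zeta,t)-g^{in}(\zeta)]\,d\zeta
=\int_0^{[t]_n}\iint_\Delta\tilde\omega\Psi_n\,g_n(\zeta,s)g_n(\eta,s)\,d\eta\,d\zeta\,ds.
\end{equation}

We use the Dunford--Pettis theorem in the following form, see \cite{FL,La}.
\emph{A bounded sequence $(f_n)$ in $L^1(0,\infty)$ is relatively weakly
sequentially compact if and only if, for every $\varepsilon>0$, there are
$L,\delta>0$ such that}
\begin{equation}\label{DP}
\sup_n\int_{A\cup(L,\infty)}|f_n|\,d\zeta\le\varepsilon
\qquad\text{whenever }|A|\le\delta.
\end{equation}
Here and below, $A$ is a measurable subset of $(0,\infty)$, $|A|$ is its Lebesgue
measure and $\chi_A$ is its indicator function.

\subsection{Moment estimates}

\begin{lem}\label{mom}
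For all $n\ge1$ and $t\ge0$,
\[
g_n(t)\ge0,\qquad\|g_n(t)\|_X\le B,\qquad\mathcal{M}_1(g_n)(t)=\mathcal{M}_1(g^{in}).
\]
\end{lem}

\begin{proof}
Suppose that $h_n^j\ge0$ and $\|h_n^j\|_X\le B$, as is the case for $j=0$. Then
$\tau_n\int_0^\infty\Psi_n(\zeta,\eta)h_n^j(\eta)\,d\eta\le\tau_nnB=1$, so
$h_n^{j+1}\ge0$ by \eqref{Q}. As $\tilde p\le0$, the choice $\omega=p$ in
\eqref{fub} gives $\|h_n^{j+1}\|_X\le B$. The first two claims follow by
induction. The third is \eqref{weakn} with $\omega(\zeta)=\zeta$.
\end{proof}

\subsection{Uniform integrability and tails}

\begin{lem}\label{key}
For every $t\ge0$, the sequence $(g_n(t))_{n\ge1}$ is relatively weakly
sequentially compact in $X$.
\end{lem}

\begin{proof}
For $R>0$ and $t\ge0$, define
\[
E_R(t):=\sup_{n\ge1}\ \sup_{|A|\le1/R}\ \int_0^\infty
\big[q(\zeta)\chi_A(\zeta)+(\zeta-R)_+\big]g_n(\zeta,t)\,d\zeta .
\]
This quantity lies in $[0,2B]$ and is non-increasing in $R$. It is measurable in
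$t$, being a supremum over $n$ of step functions. Let
$E(t):=\lim_{R\to\infty}E_R(t)$. Since $g_n(0)=g^{in}\in X$ for all $n$, we have
$E(0)=0$. We claim that $E$ vanishes identically.

Fix $R\ge2$ and $|A|\le1/R$, and let
$\omega(\zeta):=q(\zeta)\chi_A(\zeta)+(\zeta-R)_+$. For $(\zeta,\eta)\in\Delta$,
the difference $(\zeta+\eta-R)_+-(\eta-R)_+$ is at most $\zeta$, and it is zero if
$\eta\le R/2$. Discarding the other negative terms in $\tilde\omega$ and using
$q(\zeta+\eta)\le q(\eta)$, we get
\[
\tilde\omega(\zeta,\eta)\le q(\eta)\chi_A(\zeta+\eta)+\zeta\,\chi_{(R/2,\infty)}(\eta).
\]
We multiply by $\Psi_n$ and apply \eqref{K}. Since $\zeta q(\zeta)\le p(\zeta)$,
and $\ell(\eta)=\eta\le2(\eta-R/4)$ for $\eta>R/2$, this yields
\begin{equation}\label{point}
\tilde\omega\Psi_n\le2k\,q(\zeta)\chi_A(\zeta+\eta)\,p(\eta)+4k\,p(\zeta)\,(\eta-R/4)_+
\qquad\text{on }\Delta.
\end{equation}
Now integrate against $g_n(\zeta,s)g_n(\eta,s)$, using Lemma~\ref{mom}. For each
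$\eta$, the set $\{\zeta>0:\zeta+\eta\in A\}$ has measure at most $1/R$. The first
term of \eqref{point} therefore contributes at most
$2kBE_R(s)\le2kBE_{R/4}(s)$. The second contributes at most $4kBE_{R/4}(s)$.
Inserting these bounds in \eqref{weakn} and taking the supremum over $A$ and $n$,
we obtain
\[
E_R(t)\le E_R(0)+6kB\int_0^tE_{R/4}(s)\,ds.
\]
Letting $R\to\infty$ gives $E(t)\le6kB\int_0^tE(s)\,ds$ by dominated convergence.
By Gronwall's lemma, $E(t)=0$ for all $t\ge0$, as claimed.

Finally, let $R,S\ge1$ and $|A|\le1/S$. We have $p\le2Rq$ on $(0,2R]$ and
$p(\zeta)=\zeta\le2(\zeta-R)$ on $(2R,\infty)$, so
\[
\sup_n\int_{A\cup(2R,\infty)}p(\zeta)g_n(\zeta,t)\,d\zeta\le2R\,E_S(t)+2E_R(t).
\]
Choosing first $R$ and then $S$ large shows that the bounded sequence $(pg_n(t))$
in $L^1(0,\infty)$ satisfies \eqref{DP}.
\end{proof}

\subsection{Time equicontinuity}

By \eqref{K} and Lemma~\ref{mom}, the integral over $\Delta$ in \eqref{weakn} is
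at most $6kB^2\|\omega\|_\infty$ in absolute value. Subtracting \eqref{weakn} at
two times and taking the supremum over $\|\omega\|_\infty\le1$, we find
\begin{equation}\label{time}
\|g_n(t)-g_n(s)\|_{L^1}\le6kB^2\,(|t-s|+\tau_n),\qquad s,t\ge0.
\end{equation}

\subsection{Convergence}

The quadratic term is handled by a standard fact, whose proof we recall.

\begin{lem}\label{prod}
If $f_n\rightharpoonup f$ in $L^1(0,\infty)$, $|F_n|\le C$ and $F_n\to F$ almost
everywhere, then $\int_0^\infty F_nf_n\,d\zeta\to\int_0^\infty Ff\,d\zeta$.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, take $L$ and $\delta$ as in \eqref{DP}. By Egorov's
theorem, $F_n\to F$ uniformly on $(0,L)\setminus A$ for some $A$ with
$|A|\le\delta$. Thus $\limsup_n\int|F_n-F||f_n|\,d\zeta\le2C\varepsilon$, while
$\int F(f_n-f)\,d\zeta\to0$ by weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{key} and a diagonal extraction, we may pass to a subsequence along
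which $g_n(t)$ converges weakly in $X$ for every rational $t\ge0$. By
\eqref{time}, $\int\omega g_n(t)\,d\zeta$ is then a Cauchy sequence for every real
$t\ge0$ and every bounded $\omega$. Hence all weakly convergent subsequences of
$(g_n(t))$ have the same limit $g(t)$, and Lemma~\ref{key} implies that
$g_n(t)\rightharpoonup g(t)$ in $X$. In other words,
\begin{equation}\label{conv}
\int_0^\infty\omega\,g_n(t)\,d\zeta\longrightarrow\int_0^\infty\omega\,g(t)\,d\zeta
\qquad\text{for all }t\ge0,\ \ \omega/p\in L^\infty(0,\infty).
\end{equation}
The choices $\omega=p$ and $\omega(\zeta)=\zeta$ are allowed here, so
Lemma~\ref{mom} and \eqref{time} give $g(0)=g^{in}$ and
\[
g(t)\ge0,\quad\|g(t)\|_X\le B,\quad\mathcal{M}_1(g)(t)=\mathcal{M}_1(g^{in}),\quad
\|g(t)-g(s)\|_{L^1}\le6kB^2|t-s|.
\]
In particular, $g$ is continuous with values in $L^1(0,\infty)$, so it has a
jointly measurable representative, and $g\in L^\infty(0,\infty;X)$.

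It remains to verify \eqref{weak}. Fix a bounded $\omega$ and $s\ge0$. Set
$f_n:=pg_n(s)$ and $f:=pg(s)$, so that $f_n\rightharpoonup f$ in $L^1(0,\infty)$.
By \eqref{K}, the functions
\[
F_n(\zeta,\eta):=\frac{(\chi_\Delta\tilde\omega\Psi_n)(\zeta,\eta)}{p(\zeta)p(\eta)}
\]
are bounded by $6k\|\omega\|_\infty$. They converge pointwise to the function $F$
obtained on replacing $\Psi_n$ by $\Psi$. Lemma~\ref{prod}, applied in the
variable $\eta$, shows that for almost every $\zeta$
\[
G_n(\zeta):=\int_0^\infty F_n(\zeta,\eta)f_n(\eta)\,d\eta\longrightarrow
G(\zeta):=\int_0^\infty F(\zeta,\eta)f(\eta)\,d\eta.
\]
Since $|G_n|\le6kB\|\omega\|_\infty$, a second application gives
$\int G_nf_n\,d\zeta\to\int Gf\,d\zeta$, that is,
\[
\iint_\Delta\tilde\omega\Psi_n\,g_n(\zeta,s)g_n(\eta,s)\,d\eta\,d\zeta
\longrightarrow
\iint_\Delta\tilde\omega\Psi\,g(\zeta,s)g(\eta,s)\,d\eta\,d\zeta.
\]
These integrals are bounded by $6kB^2\|\omega\|_\infty$ for all $n$ and $s$, and
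$[t]_n\to t$. We may therefore pass to the limit in \eqref{weakn}, by \eqref{conv}
on the left and by dominated convergence in $s$ on the right. The result is
\eqref{weak}, so $g$ is a mass-conserving weak solution on $[0,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} A.~Ambrosetti, Un teorema di esistenza per le equazioni
differenziali negli spazi di Banach, \emph{Rend. Sem. Mat. Univ. Padova} 39
(1967), 349--361.

\bibitem{BC} J.~M. Ball and J.~Carr, The discrete coagulation-fragmentation
equations: existence, uniqueness, and density conservation, \emph{J. Stat. Phys.}
61 (1990), 203--234.

\bibitem{BGL} P.~K. Barik, A.~K. Giri and Ph.~Lauren\c{c}ot, Mass-conserving
solutions to the Smoluchowski coagulation equation with singular kernel,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 150 (2020), 1805--1825; arXiv:1804.00853.

\bibitem{BF} J.-P. Bourgade and F.~Filbet, Convergence of a finite volume scheme
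for coagulation-fragmentation equations, \emph{Math. Comp.} 77 (2008), 851--882.

\bibitem{CLM} E.~Cramer, V.~Lakshmikantham and A.~R. Mitchell, On the existence
of weak solutions of differential equations in nonreflexive Banach spaces,
\emph{Nonlinear Anal.} 2 (1978), 169--177.

\bibitem{CW} C.~Cueto Camejo and G.~Warnecke, The singular kernel coagulation
equation with multifragmentation, \emph{Math. Methods Appl. Sci.} 38 (2015),
2953--2973.

\bibitem{FP} M.~A. Ferreira and S.~Pirnes, Global existence of measure-valued
solutions to the multicomponent Smoluchowski coagulation equation,
arXiv:2504.10306 (2025).

\bibitem{FL} I.~Fonseca and G.~Leoni, \emph{Modern Methods in the Calculus of
Variations: $L^p$ Spaces}, Springer, 2007.

\bibitem{GLS} A.~K. Giri, Ph.~Lauren\c{c}ot and S.~Si, Well-posedness of the
growth-coagulation equation with singular kernels, arXiv:2408.02457 (2024).

\bibitem{La} Ph.~Lauren\c{c}ot, Weak compactness techniques and coagulation
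equations, in \emph{Evolutionary Equations with Applications in Natural
Sciences}, Lecture Notes in Math. 2126, Springer, 2015, 199--253;
arXiv:1801.08312.

\bibitem{LM} Ph.~Lauren\c{c}ot and S.~Mischler, From the discrete to the
continuous coagulation-fragmentation equations, \emph{Proc. Roy. Soc. Edinburgh
Sect. A} 132 (2002), 1219--1248.

\bibitem{LT} F.~Leyvraz and H.~R. Tschudi, Singularities in the kinetics of
coagulation processes, \emph{J. Phys. A} 14 (1981), 3389--3405.

\bibitem{LL} S.~Luo and J.-G. Liu, No gelation and global existence for a
Boltzmann equation with regularly varying mass-exchange rates, arXiv:2607.25112
(2026).

\bibitem{No} J.~R. Norris, Smoluchowski's coagulation equation: uniqueness,
non-uniqueness and a hydrodynamic limit for the stochastic coalescent,
\emph{Ann. Appl. Probab.} 9 (1999), 78--109.

\bibitem{Smol} M.~Smoluchowski, Versuch einer mathematischen Theorie der
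Koagulationskinetik kolloider L\"osungen, \emph{Z. Phys. Chem.} 92 (1917),
129--168.

\bibitem{St} I.~W. Stewart, A global existence theorem for the general
coagulation-fragmentation equation with unbounded kernels, \emph{Math. Methods
Appl. Sci.} 11 (1989), 627--648.

\end{thebibliography}

\end{document}
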